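\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{On the endomorphism rings of rigid sheaves on the projective $n$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Happel and Zacharia asserts that every indecomposable rigid sheaf on ${\bf P}^n$ is simple. We show that this is false for every $n\ge 3$. For each $1\le j\le n-1$ we construct indecomposable vector bundles $E$ with $\Ext^i(E,E)=0$ for all $i\ne 0,j$, whose endomorphism rings have arbitrarily large Loewy length. We also prove a substitute that extends Dr\'ezet's theorem from the plane to all dimensions: an indecomposable sheaf with a two-term resolution by sums of line bundles is exceptional as soon as $\Ext^1(E,E)=\Ext^{n-1}(E,E)=0$.
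\end{abstract}

\maketitle

A coherent sheaf $E$ on the complex projective space ${\bf P}^n$ is called {\it rigid} if $\Ext^1(E,E)=0$, {\it simple} if $\End E=\mathbb C$, and {\it exceptional} if it is simple and has no self-extensions of positive degree. By a theorem of Dr\'ezet \cite{D}, an indecomposable rigid sheaf on ${\bf P}^2$ is exceptional. For $n\ge 3$ there are simple rigid bundles that are not exceptional (see \cite{Br}), but the main theorem of Happel and Zacharia \cite[Theorem 1.5]{HZ} asserts that an indecomposable rigid sheaf on ${\bf P}^n$ is always simple.

We show that this assertion holds if and only if $n\le 2$, and that it cannot be repaired by assuming the vanishing of all but one of the higher self-extension groups in degrees below $n$. More precisely, {\it for every $1\le j\le n-1$ and every $k\ge1$ there is an indecomposable vector bundle $E$ on ${\bf P}^n$, with a linear resolution of length $j$, such that $\Ext^i(E,E)=0$ for all $i\neq 0,j$ and $\End E$ has Loewy length $2^k$} (Theorem \ref{main}). Example \ref{P3} gives an explicit counterexample on ${\bf P}^3$, and Remark \ref{gap} identifies the step of \cite{HZ} that fails. The construction combines three familiar tools. The first is the syzygy bundle, whose simplicity and rigidity were studied by Fantechi and Mir\'o-Roig \cite{FM}. The second is the universal extension of Bongartz \cite{Bg}, which Hille and Perling \cite{HP} used to construct tilting bundles on rational surfaces. The third is Quillen's canonical resolution of a regular sheaf \cite[\S 8]{Q}.

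In the second section we prove a positive result. {\it If $E$ is indecomposable and has a resolution $0\to A\to B\to E\to 0$ by sums of line bundles, and if $\Ext^1(E,E)=\Ext^{n-1}(E,E)=0$, then $E$ is an exceptional bundle} (Theorem \ref{pos}). Every vector bundle on ${\bf P}^2$ has such a resolution, so for $n=2$ this is Dr\'ezet's theorem for bundles. For $n\ge 4$ the statement becomes false if three terms are allowed. When $A$ and $B$ each involve a single line bundle, the problem is governed by a Kronecker quiver and was treated by Brambilla \cite{Br}; see also \cite{JP}. We reduce to Kronecker quivers repeatedly, by means of mutations. One case remains open. For $n\geq 3$ we do not know whether an arbitrary indecomposable sheaf with $\Ext^i(E,E)=0$ for {\it all} $0<i<n$ must be simple. Our results show that none of these $n-1$ conditions can be omitted, and that they suffice for sheaves with a two-term resolution.

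From now on $n\ge 2$ and $m=n+1$. All sheaves are coherent, $\cO$ is the structure sheaf of ${\bf P}^n$, and $S=\mathbb C[x_0,\dots,x_n]$. We use Serre duality in the form
$$\Ext^i(X,Y)\cong\Ext^{n-i}(Y,X(-m))^*.$$
A sheaf $X$ is {\it regular} if $H^i(X(-i))=0$ for all $i>0$. In this case $X$ is generated by its global sections, $H^i(X)=0$ for $i>0$, and $X(l)$ is regular for all $l\ge0$. Every sheaf has a regular twist (see \cite[Lecture 14]{M}). The {\it Loewy length} of a finite dimensional algebra with radical $\mathfrak r$ is the least $\ell$ with $\mathfrak r^\ell=0$. Recall that a sheaf is indecomposable precisely when its endomorphism ring is local.

\section{Rigid bundles with large endomorphism rings}

Our plan is to enlarge the endomorphism ring of a bundle by a nilpotent ideal without changing its self-extensions in degrees $1,\dots,n-2$, and afterwards to remove the self-extensions of high degree. For a regular vector bundle $X$ we define the {\it syzygy bundle} $M(X)$ by the exact sequence
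\begin{equation}\label{syz}
0\to M(X)\to H^0(X)\otimes\cO\to X\to 0,
\end{equation}
which is functorial in $X$. The following facts are standard (compare \cite{FM,Q}).

\begin{lem}\label{basic}
Let $X$ be a regular vector bundle.
\begin{enumerate}
\item[(a)] $H^i(M(X))=0$ for all $i$, and $M(X)(1)$ is regular.
\item[(b)] If $\Ext^i(X,\cO)=\Ext^{i+1}(X,\cO)=0$, then $\Ext^i(M(X),M(X))\cong\Ext^i(X,X)$. For $i=0$ the isomorphism is the algebra homomorphism $f\mapsto M(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M=M(X)$. The evaluation map in (\ref{syz}) induces an isomorphism on all cohomology groups, so $M$ has no cohomology. For $2\le i\le n$ the group $H^i(M(1-i))$ lies between $H^{i-1}(X(1-i))=0$ and $H^0(X)\otimes H^i(\cO(1-i))=0$. This proves (a).

Multiplication by the class $\xi$ of (\ref{syz}) gives connecting maps
$$\Ext^i(M,M)\longrightarrow\Ext^{i+1}(X,M)\longleftarrow\Ext^i(X,X).$$
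The first is bijective by (a), and the second is bijective by the hypothesis of (b). The last assertion follows from $M(f)\xi=\xi f$.
\end{proof}

We now iterate this construction, twisting by the anticanonical bundle $\cO(m)$ at each step. The result is a bundle that has both homomorphisms and extensions to a certain line bundle, and neither in the opposite direction.

\begin{lem}\label{iterate}
Let $X$ be a regular vector bundle. Put $K_0=X$ and $K_{r+1}=M(K_r(m))$ for $r\geq 0$, and let
$$F=K_{n-1},\qquad L=\cO((n-2)m).$$
\begin{enumerate}
\item[(a)] $\Ext^i(F,F)\cong\Ext^i(X,X)$ for $0\le i\le n-2$, and the natural map $\End X\to\End F$ is an isomorphism of algebras.
\item[(b)] $\Ext^i(L,F)=0$ for $0\le i\le n-1$.
\item[(c)] $\Ext^1(F,L)\cong H^0(X)^*$, naturally in $X$, and $\Ext^i(F,L)=0$ for $i\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{basic}(a), each $K_r(m)$ is regular, so the definition makes sense, and $K_r$ has no cohomology for $r\ge1$. Also $K_0$ has no cohomology in positive degrees. Hence
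$$\Ext^i(K_r(m),\cO)\cong H^{n-i}(K_r)^*=0\qquad(r\ge0,\ i\le n-1),$$
and (a) follows from Lemma \ref{basic}(b).

For $q\ge 1$, consider the exact sequence
$$0\to K_{r+1}(-qm)\to H^0(K_r(m))\otimes\cO(-qm)\to K_r(-(q-1)m)\to0.$$
Its middle term has cohomology only in degree $n$. So for $i\le n-1$ we have $H^i(K_{r+1}(-qm))\cong H^{i-1}(K_r(-(q-1)m))$. By induction we obtain isomorphisms
$$H^i(F(-qm))\cong H^{i-q}(K_{n-1-q})\qquad(0\le q\le n-1,\ i\le n-1),$$
natural in $X$. For $q=n-2$ the right hand side is a cohomology group of $K_1$, hence zero. This is (b). For $q=n-1$ and $i\ge 1$, Serre duality gives
$$\Ext^i(F,L)\cong H^{n-i}(F(-(n-1)m))^*\cong H^{1-i}(X)^*,$$
which is (c).
\end{proof}

\begin{pro}\label{double}
Let $X\neq 0$ be a vector bundle. There is a vector bundle $X'$ with the following properties.
\begin{enumerate}
\item[(a)] $\Ext^i(X',X')\cong\Ext^i(X,X)$ for $1\le i\le n-2$.
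\item[(b)] There is a surjective algebra homomorphism $\End X'\to\End X$ whose kernel has square zero. In particular, $X'$ is indecomposable if $X$ is.
\item[(c)] The Loewy length of $\End X'$ is twice that of $\End X$.
\end{enumerate}
\end{pro}

\begin{proof}
After a twist we may assume that $X$ is regular. Let $F$ and $L$ be as in Lemma \ref{iterate}, and put $U=H^0(X)$. The identity of $U$, viewed as an element of $U\otimes U^*\cong\Ext^1(F,U\otimes L)$, defines the universal extension
\begin{equation}\label{univ}
0\to U\otimes L\stackrel{\iota}{\longrightarrow}X'\stackrel{\pi}{\longrightarrow}F\to0.
\end{equation}
Apply $\Hom(-,L)$. The connecting map $\Hom(U\otimes L,L)\to\Ext^1(F,L)$ is bijective, so Lemma \ref{iterate}(c) gives
$$\Hom(X',L)\cong\Hom(F,L),\qquad \Ext^i(X',L)=0\quad(i\ge1).$$
Applying $\Hom(-,F)$ to (\ref{univ}) and using Lemma \ref{iterate}(b), we get $\Ext^i(X',F)\cong\Ext^i(F,F)$ for $0\le i\le n-1$. Finally we apply $\Hom(X',-)$. We obtain $\Ext^i(X',X')\cong\Ext^i(F,F)$ for $1\le i\le n-1$, and an exact sequence
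$$0\to U\otimes\Hom(F,L)\to\End X'\to\End F\to0.$$
Here the first map is $\varphi\mapsto\iota\varphi\pi$, so its image $I$ has square zero. The second map sends an endomorphism of $X'$ to the induced endomorphism of $F$. Together with Lemma \ref{iterate}(a), this proves (a) and (b).

Let $\mathfrak r$ and $\mathfrak r'$ be the radicals of $\End X$ and $\End X'$, and let $\ell$ be the Loewy length of $\End X$. Then $(\mathfrak r')^\ell\subseteq I\subseteq\mathfrak r'$, so $(\mathfrak r')^{2\ell}=0$. Choose $0\ne f\in\mathfrak r^{\ell-1}$ and lift it to $f'\in(\mathfrak r')^{\ell-1}$. The endomorphism $f_F$ of $F$ induced by $f'$ is the image of $f$ in $\End F$, so it is nonzero. Since $F$ is a subbundle of a trivial bundle and $\cO$ embeds in $L$, there is a map $g\colon F\to L$ with $gf_F\ne0$. On $U\otimes L$ the map $f'$ restricts to $f_U\otimes1$ for some $f_U\in\End U$. The pushout of (\ref{univ}) along $f_U\otimes 1$ equals its pullback along $f_F$. By the naturality in Lemma \ref{iterate}(c), this says that $f_U=H^0(f)$. As $X$ is generated by its sections, there is $u\in U$ with $f_U(u)\neq0$. Then
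$$f'\circ\iota(u\otimes g)\pi\circ f'=\iota\,(f_U(u)\otimes gf_F)\,\pi$$
is a nonzero element of $(\mathfrak r')^{2\ell-1}$. This proves (c).
\end{proof}

The next lemma cuts off the self-extensions of a bundle above a prescribed degree.

\begin{lem}\label{cut}
Let $X$ be a vector bundle and let $1\le j\le n-1$. There is a vector bundle $E$ with a linear resolution
\begin{equation}\label{lin}
0\to\cO(-j)^{b_j}\to\cdots\to\cO(-1)^{b_1}\to\cO^{b_0}\to E\to0
\end{equation}
such that $\End E\cong\End X$ as algebras, $\Ext^i(E,E)\cong\Ext^i(X,X)$ for $i<j$, and $\Ext^i(E,E)=0$ for $i>j$.
\end{lem}

\begin{proof}
We may assume that $X(-m)$ is regular. Put $Z_0=X$ and $Z_{r+1}=M(Z_r)(1)$. These bundles are regular, and there are exact sequences
\begin{equation}\label{can}
0\to Z_{r+1}(-1)\to H^0(Z_r)\otimes\cO\to Z_r\to0.
\end{equation}
We take $E=Z_{n-j}$.

For $1\le q\le n$ the line bundle $\cO(-q)$ has no cohomology. Twisting (\ref{can}) by $\cO(q)$, we therefore get $\Ext^i(Z_{r+1}(q-1),\cO)\cong\Ext^{i+1}(Z_r(q),\cO)$. Hence for $0\le r\le n$,
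$$\Ext^i(Z_r,\cO)\cong\Ext^{i+r}(X(r),\cO)\cong H^{n-i-r}(X(r-m))^*,$$
and this vanishes if $i+r<n$. So Lemma \ref{basic}(b) applies to $Z_r$ whenever $r<n-j$ and $i<j$. This gives the assertions in degrees $i<j$.

Twisting (\ref{can}) by $\cO(-q)$ and using Lemma \ref{basic}(a), we see by induction on $r$ that $Z_r(-q)$ has no cohomology for $1\le q\le r\le n+1$. Thus the Hilbert polynomial of $Z_{n+1}$ has $n+1$ roots, and $Z_{n+1}=0$. Splicing twists of the sequences (\ref{can}) for $n-j\le r\le n$ yields (\ref{lin}). There are no extensions of positive degree among $\cO(-j),\dots,\cO$. So $\Ext^i(E,E)$ consists of the homotopy classes of maps of degree $i$ from the resolution to itself, and it vanishes for $i>j$.
\end{proof}

We are ready for the main result.

\begin{thm}\label{main}
Let $1\le j\le n-1$ and $k\ge1$. There is an indecomposable vector bundle $E$ on ${\bf P}^n$, with a linear resolution of the form {\rm(\ref{lin})}, such that
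$$\Ext^i(E,E)=0\quad\text{for all } i\ne0,j,$$
and $\End E$ has Loewy length $2^k$. In particular $E$ is not simple, and it is rigid if $j\ge2$.
\end{thm}

\begin{proof}
Start with $\cO$ and apply Proposition \ref{double} $k$ times. This gives a bundle $X$ whose endomorphism ring is local of Loewy length $2^k$, and such that $\Ext^i(X,X)=0$ for $1\le i\le n-2$. Now apply Lemma \ref{cut}, noting that $j-1\le n-2$.
\end{proof}

Taking $j=2$ we obtain the following.

\begin{cor}
For every $n\ge3$ there are indecomposable rigid vector bundles on ${\bf P}^n$ that are not simple. \qed
\end{cor}

On ${\bf P}^1$ the indecomposable rigid sheaves are the line bundles, and on ${\bf P}^2$ Dr\'ezet's theorem applies. So the bound on $n$ is exact.

\begin{exa}\label{P3}
Let $n=3$. For $X=\cO$, the bundle $X'$ of Proposition \ref{double} is given by three exact sequences
\begin{gather*}
0\to K\to\cO^{35}\to\cO(4)\to0,\qquad 0\to F\to\cO^{1060}\to K(4)\to0,\\
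0\to\cO(4)\to X'\to F\to0.
\end{gather*}
The first two are evaluation sequences, with $1060=35^2-165$. The third is the nonsplit extension, which is unique up to a scalar. The bundle $X'$ has rank $1027$ and is rigid. Its endomorphism ring is $\mathbb C\oplus\Hom(F,\cO(4))$, where the second summand is an ideal of square zero and of dimension $1060\cdot35-35=37065$.
\end{exa}

\begin{rem}\label{gap}
Let $J=(x_0,\dots,x_n)\subset S$. The proof in \cite{HZ} represents a rigid sheaf by a linear $S$-module $N$ with $\Ext^1_S(N,N)_0=0$, and then applies \cite[Lemma 1.4]{HZ} to $N/J^2N$. That lemma requires $N/J^2N$ to have no graded self-extensions, and this does not follow. Take for instance the linear module $N=J(1)$. The space $\Ext^1_S(J,J)_0$ embeds in $\Ext^1_S(J,S)_0\cong\Ext^2_S(\mathbb C,S)_0$, which is zero for $n\ge2$. But $N/J^2N$ is a representation of the Kronecker quiver with $m$ arrows, of dimension vector $(m,m(m+1)/2)$. The Tits form takes the value $m^2(5-m^2)/4<0$ on this vector, so $N/J^2N$ has nonsplit graded self-extensions.
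\end{rem}

\section{Rigid sheaves with a two-term resolution}

We first recall what we need about mutations, from \cite{GR}, \cite{Bo} and \cite{BP}. By a {\it foundation} we mean a sequence $(Y_0,\dots,Y_n)$ obtained by mutations from some $(\cO(l),\dots,\cO(l+n))$. Every foundation has the following properties.
\begin{enumerate}
\item[(F1)] The $Y_i$ are exceptional vector bundles, $\Hom(Y_j,Y_i)=0$ for $j>i$, and $\Ext^p(Y_i,Y_j)=0$ for all $i,j$ and all $p>0$. Consequently the homotopy category of bounded complexes of sums of the $Y_i$ is a full subcategory of $\mathcal D^b(\coh{\bf P}^n)$.
\item[(F2)] For $H=\Hom(Y_i,Y_{i+1})$, the canonical maps give exact sequences
$$0\to Y'\to H\otimes Y_i\to Y_{i+1}\to0,\qquad 0\to Y_i\to H^*\otimes Y_{i+1}\to Y''\to0.$$
The left and right {\it mutations} replace the pair $(Y_i,Y_{i+1})$ by $(Y',Y_i)$ and $(Y_{i+1},Y'')$ respectively. Comparing ranks shows that $\dim H\ge2$.
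\item[(F3)] Extend the sequence to all $j\in\mathbb Z$ by $Y_{j+m}=Y_j(m)$. Then any $m$ consecutive terms form a foundation, and $n$ successive right mutations take $Y_j$ to $Y_{j+m}$. This gives exact sequences
$$0\to Y_j\to Y_{j+1}^{a_1}\to Y_{j+2}^{a_2}\to\cdots\to Y_{j+n}^{a_n}\to Y_{j+m}\to0.$$
\end{enumerate}

Two-term complexes will be placed in degrees $-1$ and $0$. For two such complexes $C=(d\colon A\to B)$ and $C'=(d'\colon A'\to B')$, let
$$h(C,C')=\Hom(A,B')\big/\bigl(d'\Hom(A,A')+\Hom(B,B')d\bigr)$$
be the space of homotopy classes of maps $C\to C'[1]$. Suppose that all the terms are sums of bundles $Y_j$, where the $Y_j$ are either the members of a foundation or the line bundles $\cO(j)$, $j\in\mathbb Z$. We call $C$ {\it minimal} if $d$ has no nonzero component between two copies of the same $Y_j$. This can always be achieved by removing contractible summands. Since there are no maps $Y_j\to Y_i$ for $j>i$, the summands of index at least $j$ form a subcomplex $C_{\ge j}$. More generally, for an interval $T$ we get a subquotient $C_T$ by deleting the summands whose index is not in $T$. Deleting these summands is a full additive functor, so
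\begin{equation}\label{trunc}
h(C,C)=0\quad\text{implies}\quad h(C_T,C_T)=0.
\end{equation}

We begin with two adjacent members $G_0=Y_i$ and $G_1=Y_{i+1}$ of a foundation. Mutating this pair repeatedly in both directions gives pairs $(G_k,G_{k+1})$ for all $k\in\mathbb Z$. The following lemma is well known (compare \cite{Br,JP}).

\begin{lem}\label{kron}
Let $K=(G_0^a\to G_1^b)$ with $a,b>0$ and $h(K,K)=0$. Then in the derived category either $K\cong G_k^\alpha\oplus G_{k+1}^\beta$ with $k\ge1$, or $K\cong(G_k^\alpha\oplus G_{k+1}^\beta)[1]$ with $k\le-1$. In both cases $0<\alpha+\beta<a+b$. Moreover, each of the objects $G_k$ $(k\ge1)$ and $G_k[1]$ $(k\le0)$ is isomorphic to a complex of the form $G_0^{a'}\to G_1^{b'}$.
\end{lem}

\begin{proof}
Complexes of this form are the representations of the Kronecker quiver with $\dim H$ arrows, and $h$ is their $\Ext^1$. By (F1) they form a full subcategory of $\mathcal D^b(\coh{\bf P}^n)$, and short exact sequences give triangles. By (F2) the indecomposable projective representations are $G_1$ and $G_2$, and the injective ones are $G_0[1]$ and $G_{-1}[1]$. The almost split sequences in the preprojective and preinjective components are the mutation sequences. So these components consist of the $G_k$ with $k\ge1$ and of the $G_k[1]$ with $k\le 0$. A rigid representation of a Kronecker quiver is a sum of copies of two consecutive preprojective or of two consecutive preinjective representations (see \cite{K} and \cite[Chapter VIII]{ARS}). Finally, $K$ has $\alpha+\beta$ indecomposable summands and total dimension $a+b$. If these numbers were equal, $K$ would have zero differential, and then $h(K,K)\ne0$.
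\end{proof}

\begin{pro}\label{window}
Let $E$ be an indecomposable rigid sheaf with a resolution $0\to A\to B\to E\to0$, where $A$ and $B$ are sums of members of a foundation $(Y_0,\dots,Y_n)$. Then $E$ is a member of some foundation. In particular, $E$ is an exceptional bundle.
\end{pro}

\begin{proof}
We may assume that $C=(A\to B)$ is minimal. By (F1) we have $h(C,C)=\Ext^1(E,E)=0$. Applying (\ref{trunc}) with $T=\{j\}$, we see that no $Y_j$ occurs in both $A$ and $B$. Call an index $j$ {\it negative} if $Y_j$ occurs in $A$, {\it positive} if $Y_j$ occurs in $B$, and {\it idle} otherwise. We use two moves.

\smallskip
{\it Move 1.} If $i$ is negative and $i+1$ is idle, replace $(Y_i,Y_{i+1})$ by its left mutation $(Y',Y_i)$. The resolution is unchanged. Now $i$ is idle and $i+1$ is negative.

\smallskip
{\it Move 2.} If $i$ is negative and $i+1$ is positive, then by (\ref{trunc}) we may apply Lemma \ref{kron} to $K=C_{\{i,i+1\}}$. Replace $(Y_i,Y_{i+1})$ by the pair $(G_k,G_{k+1})$ that it provides. The complex $C$ is obtained from $C_{\ge i+2}$, $K$ and $C_{\le i-1}$ by taking the cones of two maps
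$$K[-1]\to C_{\ge i+2},\qquad C_{\le i-1}[-1]\to C_{\ge i}.$$
Replace $K$ by the isomorphic object given by Lemma \ref{kron}. By (F1) for the new foundation, the two maps are again represented by chain maps. So $E$ has a two-term resolution in which the summands $Y_i^a$ and $Y_{i+1}^b$ have been removed, and $G_k^\alpha\oplus G_{k+1}^\beta$ has been added to $B$ if $k\ge1$, or to $A$ if $k\le-1$. This resolution is minimal, and it has fewer summands than the old one.

\smallskip
Suppose that $A\ne0$. Since $A\to B$ is injective, some negative index is smaller than some positive index. We can choose these so that all indices between them are idle. After finitely many applications of Move 1 we can then apply Move 2. The number of summands drops each time, so we eventually reach $A=0$. Then $E=B$, and $E$ is a member of the last foundation because it is indecomposable.
\end{proof}

Following the same moves more closely gives a vanishing result, which will allow us to split longer sums of line bundles.

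\begin{lem}\label{vanish}
Suppose that the foundation in Proposition \ref{window} is $(\cO(t-n),\dots,\cO(t))$. Then $\Ext^1(E,\cO(l))=0$ for all $l>t$.
\end{lem}

\begin{proof}
After a twist we may assume that $t=-1$. Let $\cK$ be the class of objects $Z$ of $\mathcal D^b(\coh{\bf P}^n)$ whose hypercohomology satisfies
$$H^p({\bf P}^n,Z(q))=0\quad\text{for all } p<n \text{ and } q\le0.$$
This class is closed under extensions, under the shift $[-1]$ and under twisting by $\cO(-1)$. In particular $\cK\subseteq\cK[1]$. By Serre duality it is enough to show that $E(-m)\in\cK$.

We claim that every foundation occurring in the proof of Proposition \ref{window} satisfies
\begin{equation}\label{star}
Y_j\in\cK[1]\ \text{ for } 0\le j\le n,\qquad Y_j\in\cK\ \text{ if the index $j$ is negative.}
\end{equation}
The initial bundles $\cO(-m),\dots,\cO(-1)$ all lie in $\cK$. In Move 1 the new bundle $Y'$ is an extension of $H\otimes Y_i$ and $Y_{i+1}[-1]$, so it lies in $\cK$. In Move 2 both $Y_i[1]$ and $Y_{i+1}$ lie in $\cK[1]$. By the last sentence of Lemma \ref{kron}, we have $G_k\in\cK[1]$ for $k\ge1$ and $G_k\in\cK$ for $k\le0$. This proves the claim.

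The same argument shows that the property $Y_0\in\cK$ is preserved by every move, except possibly by Move 2 with $i=0$ and $k\ge1$. After such a move, the summand $G_k^\alpha\oplus G_{k+1}^\beta$ of $B$ receives no maps from $A$. It is then a direct summand of $E$, hence equal to $E$, and we stop. Since $n\ge2$, this move does not change $Y_n$. So in all cases the final foundation has the same last member $Y_n$ as some foundation that satisfies (\ref{star}) and has $Y_0\in\cK$.

Now let $(Y_0,\dots,Y_n)$ be any foundation satisfying (\ref{star}), extended as in (F3). Then $Y_j\in\cK[1]$ for all integers $j\le n$. By (F3), $Y_j$ is an iterated extension of
$$Y_{j+1}^{a_1},\quad Y_{j+2}^{a_2}[-1],\quad\dots,\quad Y_{j+n}^{a_n}[1-n],\quad Y_{j+m}[-n].$$
If $j\le-1$, all of these except possibly the first lie in $\cK$. Hence
$$Y_{j+1}\in\cK\quad\text{implies}\quad Y_j\in\cK\qquad(j\le-1).$$
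With $j=-1$, this and the preceding paragraph show that the final foundation has $Y_{-1}=Y_n(-m)\in\cK$. Applying the implication to the final foundation for $j=-2,-3,\dots$, we get $Y_j\in\cK$ for all $j\le-1$. One of these bundles is $E(-m)$.
\end{proof}

We can now treat resolutions by line bundles of arbitrary degrees.

\begin{thm}\label{pos}
Let $E$ be an indecomposable sheaf on ${\bf P}^n$ with a resolution $0\to A\to B\to E\to0$, where $A$ and $B$ are direct sums of line bundles. If
$$\Ext^1(E,E)=\Ext^{n-1}(E,E)=0,$$
then $E$ is an exceptional vector bundle, and it is a member of a foundation.
\end{thm}

\begin{proof}
We may assume that $C=(d\colon A\to B)$ is minimal. Line bundles have no $H^1$, so for each integer $q$ the space $h(C(q),C)$ is the cokernel of $\Hom(B(q),E)\to\Hom(A(q),E)$. It therefore embeds in $\Ext^1(E(q),E)$. Since $\Ext^1(E(m),E)\cong\Ext^{n-1}(E,E)^*$, we obtain
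\begin{equation}\label{hyp}
h(C,C)=0,\qquad h(C(m),C)=0.
\end{equation}
Let $s$ be the least degree of a line bundle occurring in $C$. If $\cO(s)$ occurs in $B$, it is a direct summand of $E$ by minimality, and we are done. So assume that it occurs in $A$.

Choose coordinates so that $d$ is injective on the fibre at $(1:0:\dots:0)$. View $d$ as a matrix of forms and set $x_1=\dots=x_n=0$. We get an injective map $\overline C$ of graded free modules over $P=\mathbb C[x_0]$. Reduction from $S$ to $P$ is a full functor on graded free modules, so (\ref{hyp}) holds for $\overline C$ as well. By the graded Smith normal form, $\overline C$ is a direct sum of complexes $0\to P(v)$ and of complexes
$$D(u,v)=\bigl(x_0^{\,v-u}\colon P(u)\to P(v)\bigr),\qquad u<v.$$
Directly from the definition of $h$,
\begin{equation}\label{cross}
h(D(u',v'),D(u,v))\ne0\quad\text{if and only if}\quad u<u'\le v<v'.
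\end{equation}

Let $t$ be the largest integer such that $D(s,t)$ is a summand of $\overline C$. By (\ref{hyp}) we have $h(D(s+m,t+m),D(s,t))=0$, and so $t\le s+n$ by (\ref{cross}). Moreover, every summand $D(u,v)$ of $\overline C$ with $u\le t$ has $v\le t$. For $u=s$ this is the choice of $t$, and for $u>s$ it follows from $h(D(u,v),D(s,t))=0$. Hence $\overline C_{\le t}$ is a direct summand of $\overline C$, and its differential is injective. Therefore the differential $d_1\colon A_{\le t}\to B_{\le t}$ of $C_{\le t}$ is injective too. It is not an isomorphism, since $C$ is minimal and $A_{\le t}\neq 0$. So its cokernel $E_1$ is nonzero.

The complex $C_{\le t}$ involves only the foundation $(\cO(t-n),\dots,\cO(t))$. By (F1) and (\ref{trunc}), $\Ext^1(E_1,E_1)=h(C_{\le t},C_{\le t})=0$. Decomposing $C_{\le t}$ into indecomposable complexes and using (F1) again, we see that $E_1$ is a direct sum of sheaves to which Proposition \ref{window} and Lemma \ref{vanish} apply. In particular $\Ext^1(E_1,B_{>t})=0$. Now write
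$$d=\begin{bmatrix}d_1&0\\ e&d_2\end{bmatrix}\colon\ A_{\le t}\oplus A_{>t}\longrightarrow B_{\le t}\oplus B_{>t}.$$
By the vanishing just obtained, $e\colon A_{\le t}\to B_{>t}$ factors through $d_1$. So $e$ can be removed by an automorphism of $B$, and $E_1$ is a direct summand of $E$. Thus $E=E_1$, and Proposition \ref{window} completes the proof.
\end{proof}

We close by noting that the hypotheses are needed. Let $n\ge3$. Theorem \ref{main} with $j=1$ shows that the condition $\Ext^1(E,E)=0$ cannot be dropped from Theorem \ref{pos}. The dual of $M(\cO(m))$ is simple and rigid but not exceptional \cite{Br}, so the condition $\Ext^{n-1}(E,E)=0$ cannot be dropped either. Theorem \ref{main} with $j=2$ shows that Proposition \ref{window} fails for resolutions with three terms, and that so does Theorem \ref{pos} when $n\ge4$.

\end{document}
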